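\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Trisections with divides and closed symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Trisections \cite{GK} and multisections \cite{IN} describe a smooth $4$-manifold by a few systems of curves on one closed surface. One would like to describe a symplectic form in the same way. Lambert-Cole, Meier and Starkston \cite{LMS} trisected closed symplectic $4$-manifolds into Weinstein sectors, and Lambert-Cole \cite{LC} built symplectic forms from data on the spine of a trisection, but that data is not discrete. Islambouli and Starkston \cite{IS} obtained a description by curves by requiring the boundary of every sector to be split into two standard contact handlebodies. Their main theorem gives such a \emph{multisection with divides} on every $4$-dimensional Weinstein domain, and they present it as a step towards the same result for closed symplectic manifolds \cite[Remark 1.3]{IS}. The later work that we know of either stays with Weinstein domains \cite{ACRZ,CIMSSW} or reaches closed manifolds by giving up the symplectic form \cite{CIMSSW}.

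This article settles the closed case. The following is the closed version of \cite[Definition 1.1]{IS}, with the behavior at the corners made explicit. All closed $4$-manifolds are connected.

\begin{definition}\label{def:main}
An \textbf{$n$-section with divides} of a closed symplectic $4$-manifold $(X,\omega)$, where $n\ge3$, is a decomposition $X=W_1\cup\dots\cup W_n$, indexed mod $n$, with a $1$-form $\lambda_i$ near each $\partial W_i$, such that:
\begin{itemize}
\item $W_i\cong\natural_{k_i}S^1\times D^3$ and $\partial W_i=H_i\cup H_{i+1}$, where the $H_{i+1}=W_i\cap W_{i+1}$ are genus $g$ handlebodies with common boundary $\Sigma=W_1\cap\dots\cap W_n$;
\item $\lambda_i\wedge d\lambda_i>0$ and $\lambda_i\wedge\omega>0$ on both faces of $\partial W_i$, so that after rounding the corner $(W_i,\omega)$ is a weak symplectic filling of $\xi_i=\ker\lambda_i$;
\item $H_i\cup H_{i+1}$ is a contact Heegaard splitting of $(\partial W_i,\xi_i)$.
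\end{itemize}
We write $d_i$ for the dividing set of $\Sigma$ with respect to $\xi_i$. The decomposition is \textbf{Weinstein} if each $\lambda_i$ extends to a primitive of $\omega$ which makes $W_i$ a Weinstein domain.
\end{definition}

Call $\omega$ \emph{rational} if $[\omega]$ is a real multiple of an integral class. Our main result is the following.

\begin{theorem*}[Theorem \ref{thm:existence}]
Every closed symplectic $4$-manifold $(X,\omega)$ admits a trisection with divides. If $\omega$ is rational, the trisection can be chosen Weinstein. In general it becomes Weinstein after a deformation of $\omega$, during which it remains a trisection with divides.
\end{theorem*}

Three sectors is the minimum, because a closed union of two $1$-handlebodies has $b_2=0$. For rational forms the theorem also strengthens the existence of Weinstein trisections in \cite{LMS}, where no relation is imposed between $\xi_i$ and the Heegaard splitting of $\partial W_i$. For irrational forms we obtain weak fillings, as allowed in \cite[Remark 1.2]{IS}. We do not prove that the sectors can be made Weinstein without deforming an irrational form.

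The definition does not ask the $d_i$ to agree, although they do agree in all the diagrams of \cite{IS}. On a closed manifold this is impossible.

\begin{theorem*}[Theorem \ref{thm:nogo}]
No closed symplectic $4$-manifold has a multisection with divides whose dividing sets $d_1,\dots,d_n$ are all isotopic. In a trisection with divides, no two of them are isotopic.
\end{theorem*}

Nevertheless a single multicurve $d$ is enough to encode the symplectic form. The sequence of cut systems must close up only after a right-handed Dehn twist $\tau_d$ along every component of $d$. We call $(\Sigma,d,C_1,C_2,C_3)$ a \emph{twisted trisection diagram with divides} if $(\Sigma,d,C_1,C_2,C_3,\tau_dC_1)$ is a multisection diagram with divides in the sense of \cite{IS}.

\begin{theorem*}[Theorem \ref{thm:diagrams}]
A twisted trisection diagram with divides determines a closed rational symplectic $4$-manifold, up to symplectomorphism and scale. Every closed rational symplectic $4$-manifold arises in this way, and every closed symplectic $4$-manifold does so up to deformation.
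\end{theorem*}

For the trisections that we construct, $d=d_1$, and the twisted diagram differs from an ordinary trisection diagram only by Dehn twists along some components of $d$.

The proofs start from Donaldson's pencils \cite{Don} and use the inflation technique of Thurston and Gompf \cite{Gom}. The last theorem is an analogue of Gompf's theorem that a Lefschetz pencil determines a symplectic form, with three cut systems in place of the list of vanishing cycles. Smooth trisections were obtained from pencils by Gay \cite{Gay}. To get down to three sectors we insert the classical Fermat pencil at each base point, in the spirit of degree doubling \cite{Smi,AK}. The main difficulty is at the base points of the new pencil. Each must be pushed into one sector, and this changes the dividing set of that sector. We compute the new dividing set and show that both handlebodies remain standard.

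Section \ref{s:contact} collects facts about contact handlebodies and fillings. Section \ref{s:pencils} constructs the pencils, and Section \ref{s:existence} turns them into trisections with divides. Section \ref{s:diagrams} treats diagrams, Section \ref{s:nogo} rules out common dividing sets, and Section \ref{s:questions} lists some questions.

\section{Contact handlebodies and fillings}\label{s:contact}

\subsection{Recognizing standard contact handlebodies}

A handlebody $H$ with a multicurve $\Gamma\subset\partial H$ is a \emph{product} if $(H,\Gamma)\cong(F\times I/{\sim},\partial F)$, where $F$ is a connected surface and $\sim$ collapses the intervals over $\partial F$. A solid torus with two parallel longitudes is a product. So is a boundary sum of products along disks which meet the multicurves in one arc. We use three standard facts.

\begin{enumerate}
\item[(C1)] A tight contact handlebody with convex boundary and dividing set $\Gamma$ is standard if and only if $(H,\Gamma)$ is a product. The two halves of a contact Heegaard splitting form a supporting open book with binding $\Gamma$ \cite{Tor}, \cite[Lemma 2.3]{IS}.
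\item[(C2)] A closed surface is convex with dividing set $\Gamma$ if and only if its characteristic foliation is \emph{divided} by $\Gamma$. This means that $\Gamma$ cuts the surface into $\Sigma_+$ and $\Sigma_-$, and the foliation is directed by a vector field which leaves $\Sigma_+$ transversely, expands area on $\Sigma_+$ and contracts area on $\Sigma_-$. This is a $C^1$-open condition \cite{Gir}.
\item[(C3)] Suppose that all singular points and closed leaves of a characteristic foliation are hyperbolic, that every limit set is one of them, and that no leaf runs from a negative saddle to a positive saddle. Then it is divided. For $\Sigma_+$ one can take the union of neighborhoods of the sources and repelling closed leaves with bands along the stable separatrices of the positive saddles \cite{Gir}, \cite[Section 4.8]{Gei}.
\end{enumerate}
In (C3), disks around sources may be replaced by any surface with an outward pointing Liouville flow: scale its area form down and interpolate along the flow. The same holds for sinks with the flow reversed.

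\subsection{Filling the boundary of a sector}

The tight contact structure on $\#_kS^1\times S^2$ is unique, and by a theorem of Eliashberg each of its Weinstein fillings is a $1$-handlebody \cite[Theorem 16.9]{CE}. We need a uniqueness statement relative to the boundary. We derive it by Gromov's method \cite{Gro}; compare \cite{Wen}.

\begin{lemma}\label{l:extend}
Let $(V,\lambda)$ and $(V',\lambda')$ be Liouville domains diffeomorphic to $\natural_kS^1\times D^3$.
\begin{enumerate}
\item A diffeomorphism $\partial V\to\partial V'$ which matches the contact forms extends to a symplectomorphism which matches $\lambda$ and $\lambda'$ near the boundary.
\item Some primitive of $d\lambda$, equal to $\lambda$ near $\partial V$, makes $V$ a Weinstein domain.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat Q$ be a complete planar Weinstein surface with $k+1$ ends, and let $\lambda_0=\lambda_Q+\lambda_\C$ on $\widehat Q\times\C$. Its boundary at infinity is the tight $\#_kS^1\times S^2$. Any coorientation preserving contactomorphism from $\partial V$ to this boundary identifies the end of the completion $\widehat V$ with the end of $\widehat Q\times\C$. We show that, outside a compact set, this identification is the restriction of a symplectomorphism. Conjugating by the Liouville flows moves the compact set into the interior of $V$, and both statements follow.

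For large $Q\subset\widehat Q$ and a large disk $D\subset\C$, the manifold $\widehat V$ is obtained from $\widehat Q\times\C$ by replacing a compact subset of the interior of $Q\times D$. Cap $Q$ and $D$ to spheres and make the same replacement in $S^2\times S^2$. This gives a closed symplectic manifold. Choose a tame $J$ which is a product outside the replaced set. Since $H_2(V,\partial V)=0$, rational second homology is spanned by the class $A$ of $S^2\times\{z\}$, $z\notin D$, and the classes of $\{p\}\times S^2$, $p\notin Q$. The latter have equal intersection numbers with all these generators, so they are a single class $A'$.

By positivity of intersections, the nonconstant components of a stable curve in class $A$ meet $A$ and $A'$ nonnegatively, with totals $0$ and $1$. None is rationally null-homologous. So there is only one, and it is simple. The space of $J$-spheres in class $A$ is therefore compact. By adjunction and automatic transversality these spheres form a smooth foliation, as in \cite[Section 9.4]{MS}.

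The spheres $S^2\times\{z\}$ with $z$ near $\partial D$ are leaves, and each leaf meets $\{p\}\times S^2$ once and transversely for $p$ near $\partial Q$. Thus the modified $Q\times D$ has a fibration $\Pi$ over $D$ with symplectic fibers. Near $\partial Q\times D$ it has the form $(p,z)\mapsto u_p(z)$ with $u_p\in\mathrm{Diff}(D,\partial D)$. This group is contractible \cite{Sma}, so we can continue $u_p$ over the ends of $\widehat Q$ until it is the identity. The fibers there are graphs, and they stay symplectic if we slow down the dependence on the Liouville coordinate enough. Now $\Pi:\widehat V\to\C$ is the projection outside a compact set.

The components of $\mathrm{Diff}(Q,\partial Q)$ are contractible \cite{ES}, so the identification of the ends extends to a fiber preserving diffeomorphism. Use it to view $\lambda$ on $\widehat Q\times\C$. The form $(1-s)\lambda+s\lambda_0+K\lambda_\C$ has nondegenerate differential if $s\in\{0,1\}$ and $K\ge0$, or if $s\in[0,1]$ and $K$ is large. So we can join $\lambda$ to $\lambda_0$ by raising $K$, moving $s$, and lowering $K$. After rescaling $\C$ by $(1+K)^{-1/2}$, this path is constant outside a compact set. Moser's argument finishes the proof.
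\end{proof}

\section{Lefschetz pencils and partial pencils}\label{s:pencils}

All of our results are unaffected by scaling $\omega$, and we rescale freely.

\subsection{Partial pencils}

Let $S^2\subset\R^3$ be the unit sphere, with poles $o_\pm$ and round area form $\sigma$ of total area $1$. Let $e_1,e_2,e_3$ be equally spaced on the equator, and let $\Delta_i$ be the lune of angle $2\pi/3$ with vertices $o_\pm$ and center $e_i$. Orient $\ell_i=\Delta_{i-1}\cap\Delta_i$ from $o_+$ to $o_-$, and choose the numbering so that $\partial\Delta_i=\ell_i-\ell_{i+1}$. Put $\Theta=\ell_1\cup\ell_2\cup\ell_3$, and let $m=-e_1$ be the midpoint of $\ell_3$. On $S^2\setminus\{-e_i\}$ set
\[
Z_i(t)=\frac{\langle e_i,t\rangle t-e_i}{1+\langle e_i,t\rangle},\qquad \beta_i=\iota_{Z_i}\sigma .
\]
Then $d\beta_i=\sigma$, the form $\beta_i$ vanishes along great circles through $e_i$, and it is positive along both closed edges of $\partial\Delta_i$.

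Identify $\CP^1$ with $S^2$ by an orientation preserving similarity so that the values $1,0,\infty$ lie in the interiors of $\Delta_1,\Delta_2,\Delta_3$. For instance, put $1$ at $e_1$ and $0,\infty$ on the equator. On $\C^2\setminus0$ let $r=\pi|z|^2$, and let $\alpha$ be the connection form of the Hopf map, with period $1$ on the Hopf circles. We omit pullbacks from $S^2$ in the notation. Thus $d\alpha=\sigma$, and the standard symplectic form is $d(r\alpha)$.

\begin{definition}
A \textbf{partial pencil} on $(X,\omega)$ consists of a nonempty finite set $B$, disjoint Darboux balls $\{r\le5\}$ centered at its points, and a smooth map $f:X\setminus B\to S^2$ which is the Hopf map in these balls. Writing $M=X\setminus\{r<1\}$, we require that
\begin{itemize}
\item $\omega\wedge\sigma>0$ along $f^{-1}(\Theta)$, and the fibers over $\Theta$ are connected;
\item each $M_i=M\cap f^{-1}(\Delta_i)$ is a $1$-handlebody.
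\end{itemize}
\end{definition}

Write $F_t=M\cap f^{-1}(t)$. Its boundary circles correspond to the points of $B$. Where $\omega\wedge\sigma>0$, the map $f$ is a submersion with symplectic fibers, and their $\omega$-orthogonal complements define parallel transport. In the balls, transport preserves $r$ and commutes with the Hopf action.

\begin{definition}
A partial pencil is \textbf{colored} if we are given a partition $B=B_2\sqcup B_3$ and compact subsurfaces $P_2,P_3\subset F_m$ such that the following hold for $i=2,3$.
\begin{enumerate}
\item[(A1)] Each component of $P_i$ is a disk with holes. Its holes are boundary circles of $F_m$, and its outer circle misses the balls $\{r\le5\}$. Exactly one of its holes is not in $B_i$. Every point of $B_i$ is a hole of $P_i$.
\item[(A2)] $P_i$ can be parallel transported along every geodesic in $\Delta_i$ starting at $m$.
\item[(A3)] The outer circles of $P_i$ are linearly independent in $H_1(M_i;\R)$. The union of $M_i$ with the balls $\{r\le1\}$ around $B_i$ is a $1$-handlebody.
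\end{enumerate}
We set $B_1=P_1=\emptyset$.
\end{definition}

\subsection{Existence of colored partial pencils}

We use Donaldson's theorem \cite{Don} (see also \cite{Aur}) in its approximately holomorphic form. \emph{Let $\omega'$ be rational and let $J$ be compatible with it. Then there is a Lefschetz pencil $f_0$ with connected fibers, Poincar\'e dual to a positive multiple of $[\omega']$, whose fibers have oriented tangent planes as close as we like to $J$-complex lines, also at the base points.}

Given $\omega$, take $\omega'=\omega$ if $\omega$ is rational. Otherwise take $\omega'$ so close to $\omega$ that $J$ can be chosen $\omega$-tame. In both cases the fibers of $f_0$ are $\omega$-symplectic. Every irreducible component of a fiber contains a base point, since it has positive $\omega'$-area and so meets the other fibers.

We may assume that $f_0=[x:y]$ in Darboux charts at the base points, by the following standard argument (compare \cite{MP}). In a chart where $f_0=[x:y]$, the form $\omega$ tames the standard complex structure near $0$. Let $\nu$ be a primitive of $\omega$ vanishing at $0$, and let $\rho$ be a cutoff supported in $[0,1]$ and equal to $1$ near $0$. The form $d(\rho(r/\delta)\nu)$ is bounded independently of $\delta$. Subtract it from $\omega$ and add $d(w(r)\alpha)$, where $w\ge0$ has small support, $w(r)=cr$ for $r\le\delta$, and the negative part of $w'$ is small. For $c$ large and then $\delta$ small, the result is tame in the chart and is a multiple of the standard form near $0$. By Moser's argument it is isotopic to $\omega$.

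Let $N\ge4$ be at least the number of critical values of $f_0$. We may assume that these values are $N$th roots of unity. Indeed, we can compose $f_0$ with a diffeomorphism of $\CP^1$, and isotope this diffeomorphism to the identity across a shell in each chart, with $r$ as the parameter. The fibers in the shell are unions of Hopf circles transverse to the spheres, so they stay symplectic. We call the remaining inner charts the \emph{large balls}. By scaling $\omega$ we can make them as large as we please.

\begin{proposition}\label{p:pencil}
Every closed symplectic $4$-manifold has a colored partial pencil $f$. It equals $f_0^N$ outside a compact subset of the interior of the large balls, and this subset contains the balls $\{r\le5\}$ and the transports in (A2).
\end{proposition}

\begin{proof}
\emph{The model.} Let $\varphi(x)=\varphi_0(x^N)$, where $\varphi_0$ is a compactly supported diffeomorphism of $\C$ with two properties. First, $\varphi_0$ is complex affine near $0$ and $\varphi_0(0)\ne0$. Second, $\varphi$ maps a disk around each of its $N$ zeros $z_1,\dots,z_N$ isometrically onto $\{\pi|u|^2\le6\}$. These conditions prescribe $\varphi_0$ on two disjoint disks, so they can be met. On $\C^2$ put
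\[
f(x,y)=[\varphi(x):\varphi(y)].
\]
This is a smooth version of the Fermat pencil $[x^N-1:y^N-1]$. Near each base point $(z_j,z_k)$ it is the Hopf map in the Darboux coordinates $(\varphi(x),\varphi(y))$. The Jacobians of $f$ in $x$ and in $y$ are nonnegative and vanish together only at the origin. Hence $\omega\wedge\sigma>0$ away from the origin, which lies over $1$.

Put $(z_j,z_k)$ in $B_2$ if $j-k\equiv0$ or $1$ mod $N$, and in $B_3$ otherwise. The fiber over $0$ consists of the lines $x=z_j$. Each contains at least two points of each color. In each line choose a disk containing its points of $B_2$ and exactly one of its points of $B_3$, with boundary missing $\{r\le5\}$. Remove $\{r<1\}$ and transport along the geodesic to $m$. This defines $P_2$. Define $P_3$ in the same way from the lines $y=z_k$ over $\infty$, with the colors exchanged.

These transports, and those in (A2), exist. A compact set can be transported a short distance from the fiber over $0$ or $\infty$. Over a compact subset of $\CP^1\setminus\{0,1,\infty\}$ transport is complete, since far from the origin $f=[x^N:y^N]$ is invariant under the Hopf action and so transport preserves $|x|^2+|y|^2$. The transports of $P_2$ and $P_3$ sweep out a compact set.

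Choose $c$ so that $\varphi(x)=x^N$ for $|x|\ge c$ and so that the chosen disks lie in $\{|x|,|y|<c\}$. Choose $\delta<|\varphi(0)|c^{-N}$ so that $D_\delta=\{|t|\le\delta\}$ and $\{|t|\ge1/\delta\}$ are interior to $\Delta_2$ and $\Delta_3$. In a very distant shell, $f$ and $[x^N:y^N]$ differ only where both lie in the interior of the same one of these two disks. Interpolate between them within these disks. Insert this model in every large ball, and put $f=f_0^N$ elsewhere.

\emph{The piece $M_1$.} The only critical value in $\Delta_1$ is $1$, so $M_1$ is diffeomorphic to a thin tube around $F_1$. This fiber is the union of the $N$ fibers of $f_0$ over the roots of unity, with disks around $B$ removed. Its singular points are nodes, and ordinary $N$-fold points $x^N=y^N$ at the centers of the large balls. It is connected, and hence so are the nearby fibers and the fibers over $\Theta$. Every irreducible component of $F_1$ passes through the center of a large ball, so it contains a line through $N$ points of $B$ and has boundary on $\partial M$. Thus the part of $F_1$ outside the Milnor balls is built from a collar of the links of the singular points by attaching $1$-handles. Multiplying by $D^2$ shows that $M_1$ is built from the Milnor balls by attaching $1$-handles.

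\emph{The pieces $M_2$ and $M_3$.} By symmetry we treat $M_2$. Since $f$ is a fibration over the rest of $\Delta_2$, we may replace $\Delta_2$ by $D_\delta$. In a large ball the preimage of $D_\delta$ is $\{|\varphi(x)|\le\delta|\varphi(y)|\}$. Its part with $|y|\ge c$ is
\[
\{\,|y|\ge\max(c,|\varphi(x)/\delta|^{1/N})\,\}.
\]
This is a circle times the region above a graph, so it is a collar on its intersection with the boundary of the large ball. Together with the part outside the large balls, these collars form $F'\times D^2$, where $F'$ is a regular fiber of $f_0$ with disks removed.

The part with $|y|\le c$ has $N$ components, one for each line $x=z_j$, because $\delta c^N<|\varphi(0)|$. In $M$ each is a product $L\times D^2$, where $L$ is the disk $\{|y|\le c\}$ with $N$ holes. It is attached to $F'\times D^2$ along the outer circle of $L$. At least one hole of $L$ lies outside the chosen disk. So $L$ is obtained from a collar of its outer circle and a component of $P_2$ by attaching $1$-handles.

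It follows that $M_2$ is obtained from $(F'\times D^2)\sqcup(P_2\times D^2)$ by attaching $1$-handles away from the holes of $P_2$. Hence $M_2$ is a $1$-handlebody and $H_1(P_2)\to H_1(M_2)$ is injective. Adding the ball around $p\in B_2$ attaches a $2$-handle along the hole $p$. It cancels the $1$-handle of $P_2\times D^2$ dual to an arc from $p$ to the hole of that component which is not in $B_2$. This proves (A3).
\end{proof}

\subsection{Inflation}\label{ss:inflation}

Fix any partial pencil. Choose smooth disks $\Delta_i'\subset\operatorname{int}\Delta_i$, with $Z_i$ pointing out of $\Delta'_i$, so that $\omega\wedge\sigma>0$ over $S=S^2\setminus\bigcup\operatorname{int}\Delta'_i$. Put $E=M\cap f^{-1}(S)$. Choose a $1$-form $\varsigma$ on $S^2$, vanishing on $S$, such that $\sigma+d\varsigma$ is nonnegative and supported in a neighborhood of $S$ over which $\omega\wedge\sigma>0$. Define a closed form on $X$ by
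\[
\kappa=\sigma+d(\rho(r)\varsigma)\ \text{ on }M,\qquad \kappa=d(b(r)\alpha)\ \text{ on }\{r\le1\}.
\]
Here $\rho$ increases from $0$ near $r=1$ to $1$ near $r=2$, and equals $1$ on the rest of $M$. The function $b$ is nondecreasing, equals $r$ near $0$, and equals $1$ near $1$. The class $[\kappa]$ does not depend on these choices.

The form $\omega+K\kappa$ is symplectic for all $K\ge0$. On $M$ this holds because $\kappa^2=0$ and $\omega\wedge\kappa\ge0$. On $\{r\le1\}$ the form is $d(\mu\alpha)$ with $\mu=r+Kb(r)$, so this set becomes a standard ball $\{\mu\le K+1\}$. We put $\mu=r+K$ for $1\le r\le5$. The quotient of each ball by the Hopf action is given by the map $\bv=\mu f$ to $\R^3$.

For a constant $a$, the primitive $(\mu-a)\alpha+a\beta_i$ of $d(\mu\alpha)$ has Liouville field $(\mu-a)\partial_\mu+(a/\mu)Z_i$, with $Z_i$ lifted horizontally. Its image in $\R^3$ is
\begin{equation}\label{eq:Z}
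\bv-a\,\frac{e_i+f}{1+\langle e_i,f\rangle}.
\end{equation}

Let $F=F_{o_+}$. Let $\psi_i$ be the monodromy of $F$ around $\partial\Delta_i$, fixed on $\partial F$ by trivializing the Hopf bundle over $\Delta_i$. Choose $k:\Delta_i'\to[6,7]$ with a nondegenerate minimum at $e_i$ and $Z_ik>0$ elsewhere, whose graph joins $\partial\Delta_i'\times[7,\infty)$ smoothly. For $K>6$ let $V_i$ be $f^{-1}(\Delta_i')$ with the sets $\{\mu<k(f)\}$ removed. It is diffeomorphic to $M_i$. Put $Y_i=\partial V_i$.

\begin{lemma}\label{l:inflate}
Let $\eta$ be a closed $2$-form on $E\cup\{r\le1\}$, positive on the fibers of $E$ and standard where $r\le2$. Let $\lambda$ be a primitive of $\eta$ near $E\cap M_i$ such that
\begin{equation}\label{eq:collar}
\lambda=(r-a_p)\alpha+a_p\beta_i\qquad\text{for }1\le r\le2
\end{equation}
near each $p\in B$, with $a_p$ constant. Extend $\lambda+K\beta_i$ into the balls as $(\mu-a)\alpha+a\beta_i$ with $a=a_p+K$. Then the following hold for large $K$, uniformly in compact families of $(\eta,\lambda)$.
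\begin{enumerate}
\item $\eta+K\kappa$ is symplectic on $E\cup\{r\le1\}$.
\item The Liouville field of $\lambda+K\beta_i$ points transversely out of $f^{-1}(\Delta_i)$ along both faces, and out of $V_i$ along $Y_i$.
\item The contact structure induced on $Y_i$ is supported by the open book $(F,\psi_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $E$ we have $(\eta+K\sigma)^2=\eta^2+2K\eta\wedge\sigma$, which gives (1). On the preimage in $E$ of an edge of $\partial\Delta_i$, or of $\partial\Delta_i'$,
\[
(\lambda+K\beta_i)\wedge(\eta+K\sigma)=\lambda\wedge\eta+K\beta_i\wedge\eta,
\]
which is positive for large $K$. In the balls, take $K$ so large that $a>7$. The field $(\mu-a)\partial_\mu+(a/\mu)Z_i$ is then transverse to the cones over these curves, and it strictly decreases $\mu-k(f)$ where $\mu\le7$. This gives (2).

The pages in $Y_i$ are the preimages of the geodesic rays from $e_i$. The symplectic form is positive on them, since it restricts to $\eta$ in $E$ and to $d\mu\wedge\alpha$ in the balls. The binding consists of Hopf circles with reversed orientation, on which $(\mu-a)\alpha$ is positive. This gives (3).
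\end{proof}

The closed form $\alpha-\beta_i$ generates the first cohomology of a collar over $\Delta_i$. So any primitive of such an $\eta$ which is defined near all of $M_i$ satisfies \eqref{eq:collar} after adding an exact form.

\section{Partial pencils and trisections with divides}\label{s:existence}

\subsection{A Weinstein trisection with divides for an inflated form}

\begin{proposition}\label{p:main}
Let $(X,\omega)$ have a colored partial pencil. There is a closed form $\eta$ with the following properties. The difference $\eta-\omega$ is exact, vanishes on the fibers, and is supported in the interior of $E$ near the transports of $P_2$ and $P_3$. For all large $K$, the form $\Omega=\eta+K\kappa$ is symplectic and $(X,\Omega)$ has a Weinstein trisection with divides.
\end{proposition}

\begin{proof}
\emph{Step 1: a product form near $P_i$.} Let $O$ be the set of $(z,t)\in F_m\times(S^2\setminus\{-m\})$ such that $z$ can be transported along the shortest geodesic from $m$ to $t$. Transport identifies $O$ with an open subset of $M$, and $O$ contains $P_2\times\Delta_2$ and $P_3\times\Delta_3$. Let $\omega_F$ be the area form of $F_m$. The homotopy formula for the contraction along geodesics gives $\omega=\omega_F+d\Lambda$ on $O$. The form $\Lambda$ vanishes on the fibers, because the contracting field is $\omega$-orthogonal to them. On the collars $\{1\le r\le5\}$ we have $\alpha=d\vartheta+\gamma$ and $\Lambda=r\gamma$. Here $\vartheta\in\R/\Z$ is the angle in $F_m$, and $\gamma$ is the primitive of $\sigma$ which vanishes along geodesics from $m$.

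Choose $\chi(r)$ equal to $r$ for $r\le2$, with $\chi''<0$ on $(2,3)$, and constant for $r\ge3$. Extend it to $F_m$ by that constant. Put
\[
\eta=\omega+d\big(\varrho\,(\chi\gamma-\Lambda)\big),
\]
where the cutoff $\varrho$ equals $1$ near $P_2\times\partial\Delta_2$ and $P_3\times\partial\Delta_3$ and has support close to these sets. Then $\eta=\omega$ on the fibers and where $r\le2$. So $\Omega$ is symplectic for large $K$, by Lemma \ref{l:inflate}.

Fix $i\in\{2,3\}$. Near $P_i\times\partial\Delta_i$ we have $\eta=\omega_F+d(\chi\gamma)$. Write $\beta_i=\gamma+du$ near $\Delta_i$, and change the trivialization on the collars by using $\theta=\vartheta-u\chi'(r)$ in place of $\vartheta$. Since $dr\wedge d\vartheta=dr\wedge d\theta+d(\chi\,du)$, in the new trivialization
\[
\eta=\omega_F+d(\chi\beta_i),\qquad \Omega=\omega_F+d(h\beta_i),\qquad h=\chi+K .
\]
For $r\le2$ we have $d\theta=\alpha-\beta_i$ and $h=\mu$. These two equations extend the coordinate $\theta$ and the formula for $\Omega$ into the balls, away from $f^{-1}(-e_i)$, with $\omega_F=d\mu\wedge d\theta$.

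\emph{Step 2: the Liouville forms.} Let $i\in\{1,2,3\}$. Near the outer circles of $P_i$ choose a primitive $\zeta_0$ of $\omega_F$ whose Liouville field points into $P_i$. Since $H^2(M_i)=0$, the form $\eta$ has a primitive $\lambda$ near $M_i$. By (A3) we can give it the same periods as $\zeta_0$ on the outer circles. By Stokes' theorem, its period on $\{z\}\times\partial\Delta_i$, for $z$ on an outer circle, is that of $\chi\beta_i$. After adding an exact form we may therefore assume that $\lambda=\zeta_0+\chi\beta_i$ near the outer circles times $\partial\Delta_i$, and that \eqref{eq:collar} holds. Nothing so far depends on $K$. Now fix $K$ large enough for Lemma \ref{l:inflate}.

Consider a component of $P_i$, and let $q$ be its hole which is not in $B_i$. Extend $\zeta_0$ to a primitive $\zeta$ of $\omega_F$ on this component such that:
\begin{itemize}
\item $\zeta=\mu\,d\theta$ on $\{r\le4\}$ around each $p\in B_i$;
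\item $\zeta=(\mu-a)\,d\theta$ on $\{r\le4\}$ around $q$, where $a>K+4$ is determined by Stokes' theorem;
\item the zeros of $\zeta$ are saddles $s_p$, one for each $p\in B_i$, and the stable separatrices of $s_p$ come from the outer circle and from $p$ along $\theta=0$.
\end{itemize}
To obtain $\zeta$, take thin collars of the outer circle and of the circles $r=4$ around the points $p$. Join each of the latter to the former by a thin Weinstein $1$-handle. Add a piece of the symplectization of the one outgoing circle until the area is correct, and identify the result with the given surface by Moser's argument. The flow lines from $p$ fill a region $\Pi_p$ bounded by the two unstable separatrices of $s_p$. Apart from the line $\theta=0$, they all run to $q$.

Define $\lambda_i=\zeta+h\beta_i$ near $P_i\times\partial\Delta_i$ and in the adjacent balls, and $\lambda_i=\lambda+K\beta_i$ near the rest of $f^{-1}(\partial\Delta_i)$. This is a primitive of $\Omega$. On a ball $\{r\le1\}$ around a point of $B_i$ it equals $\mu\alpha$, so it extends over the whole ball. In every other ball it has the form $(\mu-a)\alpha+a\beta_i$ with $a>7$.

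If $Z_\zeta$ is the Liouville field of $\zeta$, then the Liouville field of $\zeta+h\beta_i$ is
\begin{equation}\label{eq:G}
Z_\zeta+\frac Gh\,Z_i,\qquad G=h-Z_\zeta h .
\end{equation}
Where $h$ is constant, $G=h>0$. Around $q$ we have $G=h+(a-\mu)h'>0$. Around $p\in B_i$ we have $G=h-\mu h'$, which vanishes for $r\le2$ and is positive for $r>2$ by concavity. So the Liouville field of $\lambda_i$ is transverse to both faces of $f^{-1}(\Delta_i)$, except on $\{r\le2\}$ around $B_i$.

We make one small perturbation. Let $\rho_0(\theta)=\theta+\epsilon_0\cos4\pi\theta$. Around each $p\in B_i$, consider the annulus $\{3\le r\le4\}$ in the fiber over $o_+$. The cotangent lift of $\rho_0^{-1}$ preserves $\mu\,d\theta$ and is generated by Hamiltonians linear in $\mu$. Cut these off near the inner edge of the annulus, and pull $\zeta$ back by the resulting map. This changes $\zeta$ by the differential of a function with compact support in the open annulus. The flow line which enters at angle $\theta$ now leaves at angle $\rho_0(\theta)$. Extend the function to $X$ with small support and add its differential to $\lambda_i$. For small $\epsilon_0>0$ transversality is preserved.

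\emph{Step 3: the trisection.} Let $\widehat\Delta_i\subset\R^3$ be the cone over $\Delta_i$. Outside the balls $\{r\le5\}$ put $W_i=f^{-1}(\Delta_i)$. In the ball around a point of $B_j$ put
\[
W_i=\{\,\bv+\epsilon\rho_1(r)e_j\in\widehat\Delta_i\,\},
\]
where $\rho_1=1$ for $r\le3$, $\rho_1=0$ for $r\ge4$, and $\epsilon>0$ is small. The center of this ball is interior to $W_j$. So $W_j$ meets the ball in a $2$-handle, and each other sector meets it in a collar $S^1\times D^3$. By (A3) each $W_i$ is a $1$-handlebody.

The face $H_i$ meets each ball in a circle times a half disk, so $H_i\cong F\times I$ is a handlebody. The common boundary $\Sigma$ consists of slightly displaced copies of the fibers over $o_+$ and $o_-$, joined by one annular \emph{neck} $\Sigma\cap\{\mu\le1\}$ for each point of $B$. Let $d$ be the union of the Hopf circles at the middle of the necks. Each $(H_i,d)$ is a product.

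\emph{Step 4: the sectors are Weinstein.} We claim that for small $\epsilon$ the Liouville field of $\lambda_i$ points out of $W_i$ along both faces. By Step 2 and compactness, it suffices to check this on $\{r\le3\}$ around $B_i$ and on $\{\mu\le1\}$ around the other base points. There the faces project to half planes in $\R^3$. Let $\bn$ be an outward unit normal, so that $\langle\bn,e_i\rangle=-\sqrt3/2$.

Around a point of $B_i$ we have $\langle\bn,\bv\rangle=\epsilon\sqrt3/2>0$ on the face, and \eqref{eq:G} projects to $\bv+(G\mu/h)Z_i$. The second term vanishes for $r\le2$. For $r\ge2$ the face is close to a face of $\widehat\Delta_i$, so $\langle\bn,Z_i\rangle>0$. Since $G\ge0$, the field points outward.

Around a point of $B_j$ with $j\ne i$, the vector $-e_j$ lies on the boundary of $\widehat\Delta_i$. So $W_i$ projects into $\widehat\Delta_i$, and $-\epsilon\le\langle\bn,\bv\rangle\le0$ on the face. By \eqref{eq:Z} the normal component of the Liouville field is at least $-\epsilon+a\sqrt3/4>0$.

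This proves the claim. Since $H^2(W_i,\partial W_i)=0$, the form $\lambda_i$ extends to a primitive on $W_i$. By Lemma \ref{l:extend} the extension can be chosen Weinstein. In particular both faces are tight for $\xi_i$.

\emph{Step 5: the characteristic foliation.} Away from the necks, $\Sigma$ converges smoothly as $\epsilon\to0$ to the parts $\{\mu\ge1\}$ of the two fibers. Call these $F_+$ and $F_-$. The characteristic foliation of $\lambda_i$ converges to the Liouville flow on $F_+$ and to the reversed Liouville flow on $F_-$. On a neck the foliation is invariant under the Hopf action and transverse to the Hopf circles. So the leaves cross the neck, and the only effect of the neck is a rotation.

At a hole $q$ of $P_i$ not in $B_i$, the leaves satisfy $d\theta=\mu\beta_i/(a-\mu)$. The neck projects injectively modulo the Hopf action to an edge of $\Delta_i$, and $\mu\to0$ over every interior point of that edge. So the rotation tends to $0$.

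At $p\in B_i$ we have $\lambda_i=\mu\alpha$, and the leaves are horizontal lifts of the meridian through $-e_i$. Up to a constant, $2\pi\theta$ is the argument of the linear coordinate on $\C^2$ which vanishes over $-e_i$. Along a leaf this coordinate has constant argument, except that it changes sign at the middle of the neck. So the rotation is exactly $1/2$.

By the openness in (C2), it suffices to treat the limiting foliation, with rotation $0$ at the holes $q$ and $1/2$ at the points of $B_i$. By (C1) we must show that it is divided by a multicurve $d_i$ for which both faces are products. For $i=1$ both halves of $\Sigma\setminus d$ are Liouville with outward flow, so $d_1=d$ works.

\emph{Step 6: the dividing sets for $i=2,3$.} Outside the two copies of $P_i$, the surfaces $F_\pm$ are Liouville with outward flow. By the comment after (C3), we may keep $d$ there and study the double of $P_i$, with its outer circles capped by sources in $F_+$ and sinks in $F_-$.

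Apart from the perturbation in Step 2, both copies of $P_i$ carry the same form $\zeta$. The two copies of $\Pi_p$ therefore form a one-holed torus $\Sigma_p$. Its boundary $c_p$ consists of two leaves from the positive saddle $s_p^+\in F_+$ to the negative saddle $s_p^-\in F_-$. Outside these tori every leaf runs from a source to a sink, from a source to some $s_p^+$, or from some $s_p^-$ to a sink.

Inside $\Sigma_p$, use the circle $r=4$ around $p$ in $F_+$ as a cross section. A leaf starting at $\theta\ne0$ runs to $q$, crosses to $F_-$, and returns to $p$ at the same angle. It then crosses the neck and the perturbed annulus. The return map is
\[
\theta\longmapsto\theta+\tfrac12+\epsilon_0\cos4\pi\theta .
\]
It has one attracting orbit $\{\frac18,\frac58\}$ and one repelling orbit $\{\frac38,\frac78\}$. Both are hyperbolic, and all other orbits run from the second to the first. The angle $0$ is not periodic, so no leaf runs from $s_p^-$ to $s_p^+$. Thus (C3) applies and gives a dividing set $d_i$.

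The multicurve $d_i$ meets $c_p$ twice. Outside the tori it crosses the same leaves as $d$, once each, so we can slide it along the leaves to agree with $d$ there. The positive region in $\Sigma_p$ is an annulus around the repelling closed leaf, joined to $c_p$ by one band. If we cap $\Sigma_p$ with a disk crossed by one arc, then $d_i$ becomes two curves parallel to that closed leaf.

Let $H$ be either face of $W_i$. The curve $c_p$ bounds a disk in $H$. This disk is the product of the unstable separatrices of $s_p$ with the edge of $\Delta_i$, continued in the ball around $q$ by level sets of $\theta$. These disks express $(H,d_i)$ as a boundary sum of the product over $F\setminus\bigcup\Pi_p$ and one solid torus for each $p\in B_i$. It remains to see that the repelling closed leaf is a longitude of its solid torus.

Take the product of the flow line $\theta=\frac14$ of $\zeta$ with the edge of $\Delta_i$, and continue it by level sets of $\theta$ in the balls around $q$ and $p$. In the ball around $p$, the function $\theta$ is defined on all of $H$ except the middle circle of the neck. The half plane under $H$ is transverse to the ray through $-e_i$ and meets it at a boundary point, so it subtends half a turn around that ray. Taking the closure of the level set therefore adds half of the middle circle. The result is a meridian disk of the solid torus. The closed leaf crosses the middle circle at two antipodal points, and misses the boundary of this disk elsewhere. So it meets the meridian exactly once.

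Hence $(H,d_i)$ is a product, and $H_i\cup H_{i+1}$ is a contact Heegaard splitting.
\end{proof}

\subsection{Returning to the original form}

\begin{theorem}\label{thm:existence}
Every closed symplectic $4$-manifold $(X,\omega)$ admits a trisection with divides. If $\omega$ is rational, the trisection can be chosen Weinstein. In general there is a path of symplectic forms starting at $\omega$ such that the same $W_i$ and $\lambda_i$ are a trisection with divides for all of them, and a Weinstein one for the last.
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:main} to the partial pencil of Proposition \ref{p:pencil}. For large $K$, the straight segments from $\omega$ to $\omega+K\kappa$ and from there to $\Omega=\eta+K\kappa$ consist of symplectic forms. Outside the large balls, $\kappa$ is the pullback by $f_0$ of a form $\sigma_N\ge0$ of total area $N$. So $[\kappa]$ is Poincar\'e dual to $N$ times the fiber of $f_0$. If $\omega$ is rational, $[\kappa]$ is a positive multiple of $[\omega]$. By Moser's argument $\Omega$ is then isotopic to a multiple of $\omega$, and we are done.

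In general we undo the inflation outside the model. Let $R$ and $\alpha_0$ be the radial function $\pi(|x|^2+|y|^2)$ and the connection form of a large ball. Choose a shell $R_1\le R\le R_2$ which surrounds the compact set of Proposition \ref{p:pencil} and the support of $\eta-\omega$. On the shell $\kappa=d\alpha_N$, where $\alpha_N$ is $N\alpha_0$ plus a form pulled back by $f_0$. Let $v(R)$ decrease from $1$ to $0$ in the interior of the shell. Let $w(R)$ vanish near $R_1$, satisfy $w'\ge2N|v'|$, and equal $cR$ near $R_2$ for some $c>0$. Define
\[
\kappa'=\begin{cases}\kappa&\text{for }R\le R_1,\\ d(w\alpha_0+v\alpha_N)&\text{on the shells},\\ c\,\omega&\text{elsewhere},\end{cases}
\qquad\kappa_s=(1-s)\kappa'+s\kappa .
\]
Then $[\kappa']=c[\omega]$, since these forms agree outside a union of balls.

On a shell, $\omega+K\kappa_s=d(\tilde w\alpha_0+\tilde v\alpha_N)$ with $\tilde w>0$, $\tilde v\ge0$ and $\tilde w'+N\tilde v'>0$. Its square is
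\[
2(\tilde w'+N\tilde v')\,dR\wedge\alpha_0\wedge(\tilde w\,d\alpha_0+\tilde v\,\sigma_N)>0 .
\]
So $\omega+K\kappa_s$ is symplectic on $X$ for all $K\ge0$ and $s\in[0,1]$. For large $K$, so is the segment from it to $\Omega_s=\eta+K\kappa_s$. By Moser's argument $\Omega_0$ is isotopic to $(1+Kc)\omega$, and $\Omega_1=\Omega$.

It remains to check that $\lambda_i\wedge\Omega_s>0$ on the faces of $W_i$. For $R\le R_1$ we have $\Omega_s=\Omega$. Elsewhere $\lambda_i=\lambda+K\beta_i$ with $\lambda$ independent of $K$. There $\kappa$ vanishes on the faces, and $\lambda_i\wedge\omega>0$ on them for large $K$. So we need only show that $\lambda_i\wedge\kappa'\ge0$ in the shells. On a face in a shell, $\kappa'=dR\wedge(w'\alpha_0+v'\alpha_N)$. Relative to the volume form $\beta_i\wedge dR\wedge\alpha_0$ we have
\[
\beta_i\wedge\kappa'=w'+Nv'\ge w'/2,\qquad|\lambda\wedge\kappa'|\le\mathrm{const}\cdot w' .
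\]
The inequality follows for large $K$.
\end{proof}

\begin{remark}
If $f_0$ has genus $g_0$ and $b_0$ base points, then $|B|=N^2b_0$. By adjunction the trisection has genus $N(2g_0-2)+N(2N-1)b_0+1$.
\end{remark}

\section{Twisted trisection diagrams with divides}\label{s:diagrams}

Let $d\ne\emptyset$ cut a closed oriented surface $\Sigma$ into connected surfaces $F$ and $F^*$. As in \cite{CIMSSW}, a \emph{contact cut system} is a cut system whose curves each meet $d$ twice, and which cuts both $F$ and $F^*$ into a disk. It determines a product handlebody, or equivalently an isotopy class of diffeomorphisms $T:F\to F^*$ fixing $d$. Two contact cut systems determine the open book with page $F$ and monodromy $T'^{-1}T$. With this convention the pair $C,\tau_cC$ has monodromy $\tau_c$ for $c\subset F$.

\begin{definition}
A \textbf{twisted trisection diagram with divides} is a tuple $(\Sigma,d,C_1,C_2,C_3)$, where the $C_i$ are contact cut systems, with the following property. Put $C_4=\tau_dC_1$. Then for $i=1,2,3$ the open book of $C_i,C_{i+1}$ supports the tight contact structure on some $\#_{k}S^1\times S^2$.
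\end{definition}

We consider diagrams up to orientation preserving diffeomorphism of $(\Sigma,F)$, and we identify cut systems which determine the same $T$. A diagram is then the same as the surface $F$ with the three monodromies $\psi_i=T_{i+1}^{-1}T_i$. They satisfy
\begin{equation}\label{eq:relation}
\psi_3\psi_2\psi_1=\tau_{\partial F}.
\end{equation}

A partial pencil has a diagram, given by the monodromies of Section \ref{ss:inflation}. To see this, note that the composite of the loops $\partial\Delta_1,\partial\Delta_2,\partial\Delta_3$ is trivial in $\Theta$, while the three trivializations of the Hopf bundle fail to match by one full turn. This gives \eqref{eq:relation}, exactly as for a Lefschetz pencil. By Lemma \ref{l:inflate} with $\eta=\omega$, the open book $(F,\psi_i)$ supports a fillable contact structure on the boundary of the $1$-handlebody $V_i$.

Conversely, mapping classes satisfying \eqref{eq:relation} determine an $F$-bundle over $\Theta$, and hence over $S$, together with an identification of each component of its fiberwise boundary with the Hopf bundle. They determine it up to isomorphism.

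\begin{theorem}\label{thm:diagrams}
\begin{enumerate}
\item Every twisted trisection diagram with divides is the diagram of a partial pencil on a closed symplectic manifold $(X,\omega)$ for which $[\omega]$ is a positive multiple of the integral class $[\kappa]$.
\item Closed symplectic manifolds which have partial pencils with the same diagram are deformation equivalent. If $[\omega]$ is a positive multiple of $[\kappa]$ for both, they are symplectomorphic up to scale.
\item Every closed symplectic $4$-manifold has a partial pencil. If $\omega$ is rational, it has one for which $[\omega]$ is a positive multiple of $[\kappa]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) is Proposition \ref{p:pencil} with the first paragraph of the proof of Theorem \ref{thm:existence}. For the other parts, let $X_0$ denote the closure of $X\setminus\bigcup V_i$. It is contained in $E\cup\{r\le1\}$. Since $H^2(V_i,\partial V_i)=0$, restriction from $H^2(X;\R)$ to $H^2(X_0;\R)$ is injective. On $X_0$, the class $[\kappa]$ agrees with the Poincar\'e dual of the closure of a fiber over $\Theta$, because this is true after removing $B$. So $[\kappa]$ is integral.

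(1) Form the bundle $E\to S$, and glue in one ball $\{r\le1\}$ for each component of $\partial F$. Extend $r$ and $\alpha$ to collars $1\le r\le2$ in $E$. The primitives of area forms on $F$ which equal $(r-3)\alpha$ on these collars form a nonempty convex set. By a partition of unity on $S$, there is a $1$-form $\nu$ on $E$ which equals $(r-3)\alpha$ on the collars and has $d\nu>0$ on the fibers. Put $\eta=d\nu+3\sigma$ on $E$ and $\eta=d(r\alpha)$ on the balls. Then $\eta$ is cohomologous to $3\kappa$.

Lemma \ref{l:inflate} involves only $E$ and the balls, and it applies with $\lambda=\nu+3\beta_i$. So $(X_0,\eta+K\kappa)$ is symplectic, with three concave boundary components supported by the $(F,\psi_i)$. By hypothesis these are tight copies of $\#_kS^1\times S^2$. Each contact form is therefore induced on the boundary of a star-shaped domain in the completion of a Weinstein $1$-handlebody. Glue in these domains as the $V_i$, and extend $f$ over $V_i$ with values in $\Delta_i'$. With the balls $\{\mu\le5\}$, this is a partial pencil with the given diagram. The class of the form is $(K+3)[\kappa]$ on $X_0$, and hence on $X$.

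(2) Let $(X,\omega)$ and $(X',\omega')$ have the same diagram. For a thin enough $S$ we can identify their subsets $E\cup\{r\le1\}$ by a map which commutes with $f$ and is the identity in the Darboux charts for $r\le2$. Choose primitives $\lambda$ and $\lambda'$ near $M_i$ and $M_i'$ satisfying \eqref{eq:collar}. Apply Lemma \ref{l:inflate} to
\[
\eta_s=(1-s)\omega+s\omega',\qquad(1-s)\lambda+s\lambda' .
\]
We get a path of symplectic forms $\eta_s+K\kappa$ on $X_0$ with concave boundary.

By Gray's theorem, the induced contact forms on $Y_i$ give a smooth family of star-shaped domains $V_{i,s}$ in the completion of $V_i$, with $V_{i,0}=V_i$. Gluing them to $(X_0,\eta_s+K\kappa)$ gives a smooth family of closed symplectic manifolds. It starts at $(X,\omega+K\kappa)$. By Lemma \ref{l:extend}, the identification of $\partial V_{i,1}$ with $\partial V_i'$ extends to a symplectomorphism, so the family ends at $(X',\omega'+K\kappa)$. Decreasing $K$ to $0$ at both ends gives the deformation equivalence.

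If $[\omega]$ and $[\omega']$ are positive multiples of $[\kappa]$, then so is the class of every form in the family, since this holds on $X_0$. Rescale and apply Moser's argument.
\end{proof}

\begin{remark}
The trisection of Proposition \ref{p:main} can be read off from the twisted diagram. Its central surface with the multicurve $d_1$ is $(\Sigma,d)$. Around a point of $B_3$ all three faces lie over $\Delta_1\cup\Delta_2$, so their product structures are compared by one trivialization of the Hopf bundle over this disk. This is also how $C_1,C_2,C_3$ are compared. Around a point of $B_2$ the faces lie over $\Delta_3\cup\Delta_1$ instead, which changes the third handlebody by one boundary twist. So if $d'\subset d$ consists of the necks at $B_2$, then
\[
(\Sigma,\ C_1,\ C_2,\ \tau_{d'}^{-1}C_3)
\]
is a diagram of the trisection. Thus this ordinary trisection diagram, together with $d'\subset d$, determines $\omega$ up to deformation. For the rational forms in Theorem \ref{thm:existence} it determines $\omega$ up to symplectomorphism and scale.
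\end{remark}

\section{Multisections with a common dividing set}\label{s:nogo}

We now show that the dividing sets in Theorem \ref{thm:existence} must differ, so the twist in Theorem \ref{thm:diagrams} cannot be omitted.

\begin{theorem}\label{thm:nogo}
In an $n$-section with divides of a closed symplectic $4$-manifold, the dividing sets $d_1,\dots,d_n$ are not all isotopic in $\Sigma$. If $n=3$, no two of them are isotopic.
\end{theorem}

\begin{proof}
Suppose that they are all isotopic to $d$. Fix one half $F$ of $\Sigma\setminus d$. By (C1) each $(H_i,d)$ is a product, given by some $T_i:F\to F^*$. Orient $F$ so that the open book $(F,\psi_i)$, with $\psi_i=T_{i+1}^{-1}T_i$, gives the boundary orientation of $\partial W_i$. The same orientation works for all $i$. This open book supports $\xi_i$ with one of its two coorientations, so it supports a tight structure.

By Honda, Kazez and Mati\'c \cite{HKM}, the monodromy of such an open book is right-veering. That is, it sends every properly embedded arc to itself or to its right, in the linear order on isotopy classes of arcs with a given initial point. For any arc $c$, the sequence
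\[
c,\quad\psi_1c,\quad\psi_2\psi_1c,\quad\dots,\quad\psi_n\cdots\psi_1c=c
\]
is therefore monotone, and so it is constant. Hence every $\psi_i$ is trivial, and all the $H_i$ have a common cut system. A multisection is determined by its diagram \cite{IN}, so $X\cong\#_gS^1\times S^3$. This manifold has $b_2=0$ and is not symplectic.

Now let $n=3$ and suppose that $d_1$ and $d_2$ are isotopic. All three handlebodies are products for this multicurve, and $(F,\psi_1)$ and $(F,\psi_2)$ support tight structures. By \cite{Avd} there is a Weinstein cobordism from $(F,\psi_1)\sqcup(F,\psi_2)$ to $(F,\psi_2\psi_1)$, with one $(j+1)$-handle for each $j$-handle of $F$. Fill its negative end by Weinstein $1$-handlebodies. We obtain a Weinstein filling of $H_1\cup H_3\cong\#_{k_3}S^1\times S^2$, which must be $\natural_{k_3}S^1\times D^3$. Since $\chi(F)=1-g$, comparing Euler characteristics gives
\[
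(1-k_1)+(1-k_2)-(1-g)=1-k_3 .
\]
So $\chi(X)=2+g-k_1-k_2-k_3=2-2k_3$. The group $\pi_1(W_3)$ surjects onto $\pi_1(X)$, so $b_1(X)\le k_3$. Again $b_2(X)=0$, a contradiction.
\end{proof}

\section{Questions}\label{s:questions}

Inflation changes the ray spanned by an irrational class. We undid this at the cost of passing to weak fillings.

\begin{question}
Does every irrational symplectic form on a closed $4$-manifold admit a Weinstein trisection with divides?
\end{question}

The genus of our trisections is quadratic in the number of singular fibers of the initial pencil.

\begin{question}
Can the least genus of a trisection with divides of $(X,\omega)$ exceed the trisection genus of $X$?
\end{question}

In a twisted diagram, the number of components of $d$ is $[\kappa]^2$. A move which changes this number must therefore change the class of the fiber.

\begin{question}
Which moves relate two twisted trisection diagrams with divides of the same symplectic manifold?
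\end{question}

\end{document}
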